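\documentclass[leqno,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{a4wide}
\usepackage{enumerate}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\Max}{\mathbf{Max}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\gr}{\operatorname{gr}}
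\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QFl}{\mathrm{QFl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dexc}{\delta_{\mathrm{exc}}}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\eqdef}{\mathrel{:=}}

\title[Rigidity of noncrossing partitions and catalan congruences]{Quasisymmetric coinvariants, \\ rigidity of noncrossing partitions, \\ and catalan congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Bergeron and L.~Gagnon obtained the quasisymmetric coinvariant ring as the orbit harmonics ring of the noncrossing partitions, seen as permutations.
We prove the converse.
For $n\ge6$ and a generic evaluation point, the orbit harmonics ring of an arbitrary subset of~$\Ss_n$ is isomorphic to the quasisymmetric coinvariant ring if and only if this subset is a two-sided translate of the noncrossing partitions.
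It follows that the quasisymmetric flag variety is, up to translation, the only torus-stable subvariety of the flag variety with its Borel presentation.
We also settle the problem of F.~Hivert, V.~Pilaud and L.~Schwob of extending the theorem of Bergeron and Gagnon to the catalan congruences on alternating sign matrices.
For the maxima of the classes, it holds for exactly two congruences.
With a free choice of representatives, and up to isomorphism, it holds generically for exactly $2^{\lfloor (n-1)^2/4\rfloor}$ congruences, which we describe.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The coinvariant ring of the symmetric group~$\Ss_n$ is a degeneration of a free orbit.
Indeed, fix a point $t\in\C^n$ with distinct coordinates.
For a subset $S\subseteq\Ss_n$, let $\gr(S,t)$ be the ideal of $\C[x_1,\dots,x_n]$ spanned by the top degree forms of the polynomials which vanish at $(t_{\sigma(1)},\dots,t_{\sigma(n)})$ for all $\sigma\in S$.
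The quotient $R(S,t)\eqdef\C[x_1,\dots,x_n]/\gr(S,t)$ has dimension~$|S|$ and is called the \defn{orbit harmonics ring} of~$S$.
For $S=\Ss_n$, it is the coinvariant ring, which explains why the latter has dimension~$n!$.

Consider now the ideal $J_n\eqdef\langle\QSym_n^+\rangle$ generated by the quasisymmetric polynomials without constant term, and the \defn{quasisymmetric coinvariant ring} $R_n\eqdef\C[x_1,\dots,x_n]/J_n$.
J.-C.~Aval, F.~Bergeron and N.~Bergeron~\cite{ABB} proved that its dimension is the Catalan number~$C_n$.
This is also the dimension of the Temperley--Lieb algebra~$\TL_n(2)$, whose invariants under the action of F.~Hivert~\cite{Hivert} are the quasisymmetric polynomials.
This action does not come from an action on~$\C^n$, so it gives no indication of what should replace the orbit.

One replacement was discovered by N.~Bergeron and L.~Gagnon.
Let $\NC_n$ be the set of permutations whose cycles are decreasing and form a noncrossing partition of~$[n]$.

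\begin{theorem}[\cite{BG}]
\label{thm:BG}
The set $\NC_n$
\begin{enumerate}[(i)]
\item consists of the Bruhat maxima of the classes of the excedance relation on~$\Ss_n$,
\item is a basis of~$\TL_n(2)$ (see also~\cite{Zinno}), as is any transversal of these classes,
\item satisfies $\gr(\NC_n,t)=J_n$ for $t=(1,2,\dots,n)$.
\end{enumerate}
\end{theorem}

With P.~Nadeau, H.~Spink and V.~Tewari, they then let~$t$ vary~\cite{BGNST1} and built the \defn{quasisymmetric flag variety}~$\QFl_n$, a subvariety of the flag variety~$\Fl_n$ with torus fixed points~$\NC_n$ and cohomology ring~$R_n$~\cite{BGNST2}.
Other Coxeter elements give the same ring with permuted variables~\cite{BGST}.
In another direction, F.~Hivert, V.~Pilaud and L.~Schwob~\cite{HPS} placed the excedance relation in the large family of \defn{catalan congruences}, the congruences of the lattice of alternating sign matrices whose quotient is the Stanley lattice.
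They proved that every transversal of every catalan congruence is a basis of~$\TL_n(2)$, and left open the problem of extending Theorem~\ref{thm:BG}\,(iii).

This raises the question of finding all sets of permutations which play the role of an orbit for quasisymmetric polynomials.
Our main result is that, although permutation bases of~$\TL_n(2)$ abound, there is essentially one such set.

\begin{theorem}
\label{thm:main}
Let $n\ge 6$.
For all $t$ outside a hypersurface of~$\C^n$ and all $S\subseteq\Ss_n$,
\begin{enumerate}[(i)]
\item $\gr(S,t)=J_n$ if and only if $S=\alpha\,\NC_n$ for some $\alpha\in\Ss_n$,
\item the graded algebras $R(S,t)$ and~$R_n$ are isomorphic if and only if $S=\alpha\,\NC_n\,\beta$ for some $\alpha,\beta\in\Ss_n$.
\end{enumerate}
\end{theorem}

We call \defn{generic} the points~$t$ outside this hypersurface.
Note that nothing is assumed about~$S$, so that the ring~$R_n$ alone produces the noncrossing partitions.
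In particular, a set of permutations whose generic orbit harmonics ring is~$R_n$ is automatically a basis of~$\TL_n(2)$.
The geometric counterpart is the following uniqueness statement.

\begin{corollary}
\label{coro:variety}
Let $n\ge6$ and let $X$ be a closed torus-stable subvariety of~$\Fl_n$, possibly reducible.
If the Chern classes of the tautological line bundles induce a surjection $\C[x_1,\dots,x_n]\to H^\bullet(X;\C)$ with kernel~$J_n$, then $X=\alpha\,\QFl_n$ for some $\alpha\in\Ss_n$.
\end{corollary}

We then solve the problem of~\cite{HPS}.
Catalan congruences are encoded there by triangular arrays of integers called depth triangles (see Section~\ref{subsec:depth}).
We say that a congruence is \defn{flat} if all entries of its depth triangle belong to $\{-1,0,1\}$.

\begin{theorem}
\label{thm:catalan}
Consider a catalan congruence of order~$n$.
\begin{enumerate}[(i)]
\item Let $n\ge3$ and let $t$ be any point with distinct coordinates, for instance $(1,2,\dots,n)$. The set~$S$ of maxima of the classes satisfies $\gr(S,t)=J_n$ if and only if the congruence is the excedance congruence or its transpose.
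\item Let $n\ge6$ and let $t$ be generic. Some transversal $S\subseteq\Ss_n$ of the classes satisfies $R(S,t)\simeq R_n$ as graded algebras if and only if the congruence is flat. There are $2^{\lfloor (n-1)^2/4\rfloor}$ flat congruences, and a single set~$S$ works for all of them.
\end{enumerate}
\end{theorem}

Let us delimit these statements.
The ``if'' parts of Theorem~\ref{thm:main} are relabelings of results of~\cite{BG,BGNST1,BGNST2}, and our contribution is the converse.
Genericity is used in an essential way, since we differentiate with respect to~$t$.
We do not know whether Theorem~\ref{thm:main} holds at the special point $(1,2,\dots,n)$, nor for $n=4$ and $n=5$.
This is why Theorem~\ref{thm:catalan}\,(i) has a separate proof, valid for every~$t$.

All our arguments revolve around one quasisymmetric polynomial, the \defn{area cubic}
\[
A\eqdef\sum_{i<j}(x_ix_j^2-x_i^2x_j).
\]
After some preliminaries in Section~\ref{sec:preliminaries}, we show in Section~\ref{sec:coordinates} that the relations of degree at most~$3$ of~$R_n$ determine its variables up to order and scaling.
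The core of the paper is Section~\ref{sec:rigidity}.
If $\gr(S,t)=J_n$, then $A$ agrees on~$S$ with an unknown polynomial of degree~$2$.
We determine the shape of this polynomial with a differential operator of order~$3$ which annihilates~$A$.
It follows that the graphs of all permutations of~$S$ are isotropic for a common skew form.
A dimension count then identifies this form with the intersection form of chords in a disk.
Corollary~\ref{coro:variety} is derived in Section~\ref{sec:variety}, and Theorem~\ref{thm:catalan} in Section~\ref{sec:catalan}.

\section{Quasisymmetric coinvariants and noncrossing matchings}
\label{sec:preliminaries}

In this section, $\C$ can be replaced by any field~$\K$ of characteristic zero.
We write $p_k\eqdef\sum_ix_i^k$, and denote by $\eps(a,b)\in\{-1,0,1\}$ the sign of $b-a$, so that $A=\sum_{i,j}\eps(i,j)\,x_ix_j^2$.

\subsection{The quasisymmetric ideal}

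For a composition $c=(c_1,\dots,c_k)$, let $M_c\eqdef\sum_{i_1<\dots<i_k}x_{i_1}^{c_1}\cdots x_{i_k}^{c_k}$.
The ideal~$J_n$ is generated by the~$M_c$ with $k\ge1$, and contains $A=M_{(1,2)}-M_{(2,1)}$.
If $y_1,y_2,\dots$ are noncommuting variables and $g(z)\eqdef1+\sum_{a\ge1}z^ay_a$, then
\begin{equation}
\label{eq:series}
g(x_1)\cdots g(x_n)=\sum_cM_c\,y_{c_1}\cdots y_{c_k}.
\end{equation}
To prove that a polynomial is not in~$J_n$, we use the \defn{trimming operators} of~\cite{NST}.
For $a\in[n-1]$, the operator~$T_a$ sends a polynomial~$f$ in $n$ variables to
\[
T_af\eqdef\frac{f(x_1,\dots,x_{a-1},x_a,0,x_{a+1},\dots,x_{n-1})-f(x_1,\dots,x_{a-1},0,x_a,x_{a+1},\dots,x_{n-1})}{x_a}.
\]
We recall the following facts with their short proofs.

\begin{lemma}
\label{lem:stability}
The ideal~$J_n$ is stable under the cyclic shift of the variables.
It is sent into~$J_{n-1}$ by each~$T_a$, and by setting any variable to zero and renumbering the others.
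\end{lemma}

\begin{proof}
Modulo~$J_n$, we have $g(x_1)\cdots g(x_n)=1$, hence $g(x_2)\cdots g(x_n)g(x_1)=1$ by conjugation.
This gives the first claim.
Setting any variable to zero in~$M_c$ yields the same polynomial $M'_c=M_c(x_1,\dots,x_{n-1})$.
In particular $T_a(M_cf)=M'_c\,T_af$.
\end{proof}

\begin{lemma}
\label{lem:nonmembers}
~
\begin{enumerate}[(i)]
\item If $1\le k\le n-1$ and $\sum_ic_ix_i^k\in J_n$, then $c_1=\dots=c_n$.
\item If $n\ge3$, $0\le k\le n-2$ and $x_i^k\sum_{j\ne i}c_jx_j\in J_n$, then all $c_j$ vanish.
\item If $n\ge4$ and $i\ne j$, then $(x_i-x_j)^2(x_i+x_j)\notin J_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), applying~$T_a$ gives $(c_a-c_{a+1})x_a^{k-1}\in J_{n-1}$.
Now $x_a^{k-1}\notin J_{n-1}$, trivially if $k=1$ and by induction otherwise.

For~(ii), we can assume $i=1$ by Lemma~\ref{lem:stability}.
Applying~$T_a$ with $a\ge2$ gives $(c_a-c_{a+1})x_1^k\in J_{n-1}$, so that all~$c_j$ are equal by~(i).
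As $p_1\in J_n$, we get $c_2x_1^{k+1}\in J_n$, and $c_2=0$ by~(i) again.

For~(iii), we can assume $n=4$ by setting other variables to zero.
Modulo the symmetric polynomials without constant term, $\prod_{k=1}^4(1-sx_k)=1$, so that $(1-sx_i)^{-1}(1-sx_j)^{-1}$ has degree at most~$2$ in~$s$.
Hence $x_i^3+x_i^2x_j+x_ix_j^2+x_j^3\in J_4$.
Adding this element to $(x_i-x_j)^2(x_i+x_j)$ gives $2(x_i^3+x_j^3)$, which is not in~$J_4$ by~(i).
\end{proof}

\subsection{Orbit harmonics}

Let $S\subseteq\Ss_n$ and let $t\in\K^n$ have distinct coordinates.
We regard polynomials as functions on~$S$ by setting $x_i(\sigma)\eqdef t_{\sigma(i)}$, and we let $F_d\subseteq\K^S$ be the space of functions given by polynomials of degree at most~$d$.
By definition,
\begin{equation}
\label{eq:criterion}
\text{a form of degree $d$ belongs to $\gr(S,t)$} \iff \text{it defines a function of $F_{d-1}$.}
\end{equation}
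The ideal $\gr(S,t)$ has codimension~$|S|$.
It contains all~$p_k$, as they are constant on~$S$.
Replacing~$S$ by~$S\beta$ permutes the variables in $\gr(S,t)$.

\subsection{Necklaces}
\label{subsec:necklaces}

The translates of~$\NC_n$ are best described by chord diagrams.

\begin{definition}
A \defn{necklace}~$\gamma$ is an arrangement on a circle of $n$ \defn{positions} $1,\dots,n$ and $n$ \defn{values} $\bar1,\dots,\bar n$, where positions and values alternate.
The \defn{chords} of a permutation~$\sigma$ join each position~$i$ to the value~$\overline{\sigma(i)}$.
We denote by~$\NC(\gamma)$ the set of permutations whose chords do not cross.
\end{definition}

Every noncrossing perfect matching of a necklace joins positions to values, so that $|\NC(\gamma)|=C_n$.
The usual bijection between noncrossing matchings and noncrossing partitions gives $\NC_n=\NC(1,\bar1,2,\bar2,\dots,n,\bar n)$.
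Therefore, the sets~$\NC(\gamma)$ are precisely the translates $\alpha\,\NC_n\,\beta$, and the left translates $\alpha\,\NC_n$ come from the necklaces whose positions are in the cyclic order $1,\dots,n$.

The next statement is known~\cite{BG,BGNST1,BGNST2}.
We include a proof by cancellation, in the spirit of~\cite{AFNT}.

\begin{proposition}
\label{prop:sufficient}
We have $\gr(\alpha\,\NC_n,t)=J_n$ for all $\alpha\in\Ss_n$ and all~$t$ with distinct coordinates.
\end{proposition}

\begin{proof}
Evaluate $g(x_1)\,g(t_{\alpha(1)})^{-1}\cdots g(x_n)\,g(t_{\alpha(n)})^{-1}$ at $\sigma\in\alpha\,\NC_n$.
The two ends of each chord give inverse factors, and the chords do not cross, so the product is~$1$.
By~\eqref{eq:series}, the coefficient of $y_{c_1}\cdots y_{c_k}$ is the sum of~$M_c$ and of terms of lower degree in the variables~$x_i$.
Hence $J_n\subseteq\gr(\alpha\,\NC_n,t)$, and both ideals have codimension~$C_n$.
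\end{proof}

We will need the relation attached to the area cubic explicitly.
Place the positions and the values at distinct points of the real line, not necessarily alternating, and identify each symbol with its point.
For $\sigma\in\Ss_n$ and $u,v\in[n]$, with $i=\sigma^{-1}(u)$ and $j=\sigma^{-1}(v)$, define the \defn{crossing number}
\begin{equation}
\label{eq:chi}
\chi_{uv}(\sigma)\eqdef\eps(i,j)-\eps(\bar u,j)-\eps(i,\bar v)+\eps(\bar u,\bar v).
\end{equation}
It is skew in $u,v$.
It equals~$\pm2$ if the chords ending at~$\bar u$ and~$\bar v$ cross, and~$0$ otherwise.

Given a necklace~$\gamma$ written as a word, place its symbols on the line in this order and set
\[
A_\gamma\eqdef\sum_{z,z'}\eps(z,z')\,\eta_z\eta_{z'}\,\xi_z\xi_{z'}^2,
\]
where $z,z'$ range over the $2n$ symbols, with $(\xi_i,\eta_i)=(x_i,1)$ and $(\xi_{\bar u},\eta_{\bar u})=(t_u,-1)$.
The top degree form of~$A_\gamma$ is the area cubic with variables ordered as in~$\gamma$, and
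\begin{equation}
\label{eq:Agamma}
A_\gamma(\sigma)=\sum_{u,v}\chi_{uv}(\sigma)\,t_ut_v^2\qquad\text{for all }\sigma\in\Ss_n.
\end{equation}
In particular, $A_\gamma$ vanishes on~$\NC(\gamma)$.

\section{Recovering the variables}
\label{sec:coordinates}

This section reduces Part~(ii) of Theorem~\ref{thm:main} to Part~(i).

\begin{proposition}
\label{prop:coordinates}
Let $n\ge5$ and let $t\in\C^n$ have distinct coordinates.
If $R(S,t)\simeq R_n$ as graded algebras, then $\gr(S\beta,t)=J_n$ for some $\beta\in\Ss_n$.
\end{proposition}

We work on the hyperplane $V\eqdef\{p_1=0\}$ of~$\C^n$, with the nondegenerate bilinear form $\langle v,w\rangle\eqdef\sum_iv_iw_i$.
The restriction of~$J_n$ to~$V$ is zero in degree~$1$.
It is spanned by~$p_2$ in degree~$2$, and by $p_3$, $A$ and the linear multiples of~$p_2$ in degree~$3$.

\begin{lemma}
\label{lem:cubic}
Let $n\ge5$.
If $y$ is an orthogonal transformation of~$V$ such that $p_3\circ y$ lies in the restriction of~$J_n$, then $p_3\circ y$ is a multiple of~$p_3$.
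\end{lemma}

\begin{proof}
For $v,w\in V$, let $vw$ be their coordinatewise product, and let $\operatorname{pr}(vw)$ be its orthogonal projection to~$V$.
Set $\omega(v,w)\eqdef\sum_{i,j}\eps(i,j)v_iw_j$.
Moving the first coordinate to the end changes $\omega(v,w)$ by $-2\big(v_1\sum_jw_j-w_1\sum_jv_j\big)$, so $\omega$ is invariant on~$V$ under the cyclic shift.
The cubic $A_0(v)\eqdef\omega(v,\operatorname{pr}(v^2))$ is thus invariant as well, and it differs from~$A$ by a multiple of~$p_2$.

The Laplacians on~$V$ of~$p_3$ and~$A_0$ are invariant linear forms, hence vanish.
So $p_3$, $A_0$ and $p_3\circ y$ are harmonic, whereas $p_2\ell$ has Laplacian $(2n+2)\ell$ for a linear form~$\ell$.
Therefore $p_3\circ y=\lambda p_3+\mu A_0$ for some $\lambda,\mu\in\C$.

A cubic form on~$V$, with symmetric trilinear form~$\Theta$, defines a product~$*$ on~$V$ by $\langle v*w,z\rangle=\Theta(v,w,z)$.
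For~$p_3$, this product is $\operatorname{pr}(vw)$, and
\begin{equation}
\label{eq:symmetric}
\langle v*w,v'*w'\rangle+\tfrac1n\langle v,w\rangle\langle v',w'\rangle\quad\text{is symmetric in }v,w,v',w',
\end{equation}
since it equals $\sum_iv_iw_iv'_iw'_i$.
As $y$ is orthogonal, \eqref{eq:symmetric} also holds for the product~$*$ defined by $\lambda p_3+\mu A_0$, which we now compute.

Let $\theta\eqdef\pi/n$ and $\zeta\eqdef e^{2\sqrt{-1}\,\theta}$.
The vectors $e_a\eqdef(\zeta^{ak})_{k\in[n]}$ for nonzero $a\in\Z/n\Z$ form a basis of~$V$.
By cyclic invariance, $\langle e_a,e_b\rangle$ and $\omega(e_a,e_b)$ vanish unless $a+b=0$.
Moreover $\langle e_a,e_{-a}\rangle=n$ and
\[
\omega(e_a,e_{-a})=\sum_{d=1}^{n-1}(n-d)(\zeta^{-ad}-\zeta^{ad})=n\,\frac{\zeta^a+1}{\zeta^a-1}=-\sqrt{-1}\,n\cot(a\theta).
\]
Set $\nu\eqdef-\sqrt{-1}\,\mu/3$ and $s_{a,b}\eqdef\cot(a\theta)+\cot(b\theta)-\cot((a+b)\theta)$.
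We obtain
\[
e_a*e_{-a}=0\qquad\text{and}\qquad e_a*e_b=(\lambda+\nu s_{a,b})\,e_{a+b}\quad\text{for }a+b\ne0.
\]
Comparing~\eqref{eq:symmetric} at $(e_a,e_b,e_{-a},e_{-b})$ and at $(e_a,e_{-a},e_b,e_{-b})$ gives $\lambda^2-\nu^2s_{a,b}^2=1$ whenever $a+b\ne0$.
Since $n\ge5$, we have $s_{1,2}>0$ and
\[
s_{1,1}-s_{1,2}=\sin(4\theta)\Big(\frac1{\sin\theta\,\sin3\theta}-\frac1{\sin^22\theta}\Big)>0.
\]
Hence $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
An isomorphism $R(S,t)\to R_n$ sends $x_1,\dots,x_n$ to linear forms $y_1,\dots,y_n$ on~$V$ which span~$V^*$ and sum to zero.
They define an invertible map $y:V\to V$.
As $p_2$ and~$p_3$ belong to $\gr(S,t)$, both $p_2\circ y$ and $p_3\circ y$ lie in the restriction of~$J_n$.
After rescaling, $y$ is thus orthogonal, and $\sum_iy_i^3$ is a nonzero multiple of $\sum_ix_i^3$ by Lemma~\ref{lem:cubic}.

The form~$p_2$ and the derivatives of~$p_3$ along~$V$ span the same space as $x_1^2,\dots,x_n^2$.
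Hence each~$y_i^2$ can be written $\sum_jc_jx_j^2$ on~$V$.
If exactly $r$ coefficients~$c_j$ are nonzero, this form has rank~$r$ on~$V$ when $r<n$, and rank at least $n-2$ when $r=n$.
So $r=1$, and $y_i$ is proportional to some~$x_{\rho(i)}$.
Since the only linear relation among the~$y_i$ is $\sum_iy_i=0$, the map~$\rho$ is a permutation and all proportionality factors agree.
Thus $\gr(S,t)$ is obtained from~$J_n$ by a permutation of the variables.
\end{proof}

\section{Rigidity of noncrossing partitions}
\label{sec:rigidity}

Throughout this section, $t_1,\dots,t_n$ are indeterminates and $\K\eqdef\Q(t_1,\dots,t_n)$, until we specialize them in the proof of Theorem~\ref{thm:main}.
We establish the following sharper statement, in which only one element of~$J_n$ is required to belong to $\gr(S,t)$.

\begin{theorem}
\label{thm:rigidity}
Let $n\ge6$ and $S\subseteq\Ss_n$.
If $A\in\gr(S,t)\subseteq J_n$, then $S=\alpha\,\NC_n$ for some $\alpha\in\Ss_n$.
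\end{theorem}

We fix such a set~$S$.
Note that $|S|\ge C_n$.

\subsection{A differential equation for the area cubic}

The derivations $D_k\eqdef\sum_ut_u^{k+1}\,\partial/\partial t_u$ for $k\ge1$ act pointwise on~$\K^S$, and satisfy $D_kx_i=x_i^{k+1}$.
They are the generators of the rational Steenrod algebra of R.~Wood~\cite{Wood}, see also~\cite{HT}.
We use them to separate the variables in the relation satisfied by~$A$.

\begin{proposition}
\label{prop:diagonal}
There are $a_i,b_i,c\in\K$ such that $A=\sum_i(a_ix_i^2+b_ix_i)+c$ on~$S$.
\end{proposition}

\begin{proof}
Consider the operator
\[
P\eqdef D_1^3-8D_2D_1+12D_3.
\]
Write $A_{a,b}\eqdef\sum_{i,j}\eps(i,j)\,x_i^ax_j^b$.
Then $A=A_{1,2}$, $A_{b,a}=-A_{a,b}$ and $D_kA_{a,b}=aA_{a+k,b}+bA_{a,b+k}$.
We get
\[
D_1^3A=12A_{2,4}+24A_{1,5},\qquad D_2D_1A=6A_{1,5},\qquad D_3A=-A_{2,4}+2A_{1,5},
\]
so that $PA=0$.
Similarly, for $x=x_i$ and $z=x_j$, we have
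\begin{align*}
D_1^3(xz)&=6(x^4z+xz^4)+6(x^3z^2+x^2z^3),\\
D_2D_1(xz)&=2(x^4z+xz^4)+(x^3z^2+x^2z^3),\\
D_3(xz)&=x^4z+xz^4,
\end{align*}
so that $P(x_ix_j)=2x_ix_j(x_i-x_j)^2(x_i+x_j)$.

By~\eqref{eq:criterion}, there are $q_{ij}=q_{ji}\in\K$ such that $A-\sum_{i\le j}q_{ij}x_ix_j\in F_1$.
Apply~$P$ and expand by the Leibniz rule.
A derivation~$D_k$ raises the degree by~$k$ when it acts on a monomial, and preserves it when it acts on a coefficient.
Hence the form
\[
f\eqdef\sum_{i<j}q_{ij}\,x_ix_j(x_i-x_j)^2(x_i+x_j)
\]
defines a function of~$F_4$.
By~\eqref{eq:criterion}, it belongs to $\gr(S,t)$, hence to~$J_n$.

For $i+2\le j\le n-1$, only four terms of~$f$ survive in $T_iT_jf$, namely
\[
T_iT_jf=(q_{i,j}-q_{i+1,j}-q_{i,j+1}+q_{i+1,j+1})\,(x_i-x_{j-1})^2(x_i+x_{j-1})\in J_{n-2}.
\]
As $n-2\ge4$, the coefficient vanishes by Lemma~\ref{lem:nonmembers}\,(iii).
By the cyclic invariance of~$J_n$, it vanishes whenever $\{i,i+1\}$ and $\{j,j+1\}$ are disjoint modulo~$n$.
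In other words, $q_{i,j}-q_{i+1,j}$ does not depend on $j\notin\{i,i+1\}$.
Choose $\mu_1,\dots,\mu_n\in\K$ so that this difference is $\mu_i-\mu_{i+1}$ for all $i\in[n-1]$.
Then the array $(q_{ij}-\mu_i-\mu_j)_{i\ne j}$ is invariant under the adjacent transpositions, hence constant.
Shifting the~$\mu_i$, we can assume that it is zero.
We conclude that
\[
\sum_{i<j}q_{ij}x_ix_j=p_1\sum_i\mu_ix_i-\sum_i\mu_ix_i^2,
\]
which proves the statement since $p_1$ is constant on~$S$.
\end{proof}

\subsection{Isotropy}

We now eliminate the parameters~$t$.
We first show that expressions with separated variables are essentially unique.

\begin{lemma}
\label{lem:unique}
Let $f_1,\dots,f_n:[n]\to\K$.
If $\sum_if_i(\sigma(i))$ does not depend on $\sigma\in S$, then each function $f_i-f_1$ is constant.
\end{lemma}

\begin{proof}
Interpolate $f_i(w)-f_1(w)=h_i(t_w)$ by a polynomial~$h_i$ of degree at most $n-1$, with $h_1=0$.
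As $\sum_if_1(\sigma(i))$ does not depend on~$\sigma$, the function $\sum_ih_i(x_i)$ is constant on~$S$.
If some~$h_i$ were not constant, the top degree form of this sum would contradict Lemma~\ref{lem:nonmembers}\,(i).
\end{proof}

\begin{proposition}
\label{prop:isotropy}
There are functions $\lambda_u:[n]\to\Q$ and numbers $c_{uv}\in\Q$ such that
\begin{equation}
\label{eq:isotropy}
\eps(i,j)=\lambda_u(j)-\lambda_v(i)+c_{uv}
\end{equation}
whenever $i\ne j$ and some $\sigma\in S$ satisfies $\sigma(i)=u$ and $\sigma(j)=v$.
\end{proposition}

\begin{proof}
Call \defn{skew cubic} a rational linear combination of the polynomials $t_ut_v^2-t_u^2t_v$.
We have $A=\sum_{u<v}\eps_{uv}\,(t_ut_v^2-t_u^2t_v)$ in~$\K^S$, where $\eps_{uv}(\sigma)\eqdef\eps(\sigma^{-1}(u),\sigma^{-1}(v))$.

Let $U\subseteq\Q^S$ be the span of the indicator functions of the conditions $\sigma(i)=w$.
By Proposition~\ref{prop:diagonal}, we have $A\in\K\otimes U$.
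A rational linear form vanishing on~$U$ thus vanishes on~$A$, hence on each~$\eps_{uv}$.
So all~$\eps_{uv}$ belong to~$U$, and there are skew cubics~$E_{i,w}$ such that $A(\sigma)=\sum_iE_{i,\sigma(i)}$ for all $\sigma\in S$.

Since $p_1$ and~$p_2$ are constant on~$S$, we can assume that $a_1=b_1=0$ in Proposition~\ref{prop:diagonal}.
Comparing our two expressions of~$A$ with Lemma~\ref{lem:unique}, we find $d_i\in\K$ such that
\begin{equation}
\label{eq:E}
E_{i,w}-E_{1,w}=a_it_w^2+b_it_w+d_i\qquad\text{for all }i,w\in[n].
\end{equation}
Thus $a_i$ is the second divided difference of the left hand side at any three values of~$w$.
It is homogeneous of degree~$1$, and its denominator divides the Vandermonde determinant of any three of the~$t_w$.
These determinants have no common factor, so $a_i$ is a linear form, which we write $a_i=\sum_u\lambda_u(i)\,t_u$ with $\lambda_u(i)\in\Q$.

Set $b'_i\eqdef b_i+\sum_u\lambda_u(i)\,t_u^2$, so that
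\[
a_it_w^2+b_it_w=\sum_u\lambda_u(i)\,(t_ut_w^2-t_u^2t_w)+b'_it_w.
\]
By~\eqref{eq:E}, the product $b'_i\,(t_w-t_{w'})$ is a skew cubic for all $w\ne w'$.
It follows as above that $b'_i$ is a polynomial, homogeneous of degree~$2$.
Skew cubics vanish on $\{0,1\}^n$, so $b'_i$ vanishes on all nonconstant vectors of $\{0,1\}^n$.
Those with one or two nonzero coordinates already force $b'_i=0$.

For all $\sigma\in S$, Proposition~\ref{prop:diagonal} now reads
\[
\sum_{u,v}\eps(\sigma^{-1}(u),\sigma^{-1}(v))\,t_ut_v^2=\sum_{u,v}\lambda_u(\sigma^{-1}(v))\,(t_ut_v^2-t_u^2t_v)+c.
\]
In particular $c$ is a skew cubic.
We conclude by extracting the coefficient of~$t_ut_v^2$.
\end{proof}

Equation~\eqref{eq:isotropy} says that the graphs of all $\sigma\in S$, as subspaces of $\Q^n\oplus\Q^n$, are isotropic for a common skew form.
Noncrossing partitions also occur as isotropic subspaces in the theory of electrical networks~\cite{BGKT,CGS}.
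Here the form is unknown and has to be found.

\subsection{Full fibers}

The \defn{fibers} of~$S$ are the sets $S_{i,u}\eqdef\set{\sigma\in S}{\sigma(i)=u}$.
Since $x_i$ and~$p_1$ are constant on~$S_{i,u}$, the polynomials of degree at most~$1$ define a space of functions on~$S_{i,u}$ of dimension at most $n-1$.
We say that the fiber is \defn{full} in case of equality.
A full fiber is nonempty, and a form $\sum_{j\ne i}c_jx_j$ is constant on it only if all~$c_j$ are equal.

\begin{lemma}
\label{lem:twoFibers}
For each $i\in[n]$, at least two of the fibers $S_{i,1},\dots,S_{i,n}$ are full.
\end{lemma}

\begin{proof}
By~\eqref{eq:criterion} and Lemma~\ref{lem:nonmembers}\,(ii), the $(n-1)^2+1$ functions $1$ and $x_i^kx_j$, for $0\le k\le n-2$ and $j\ne i$, are linearly independent on~$S$.
On each fiber~$S_{i,u}$, they agree with polynomials of degree at most~$1$.
If at most one of these fibers were full, they would lie in a space of dimension at most $n(n-2)+1=(n-1)^2$.
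\end{proof}

\begin{lemma}
\label{lem:gap}
For each $u\in[n]$, there is $m_u\in[n]$ such that $S_{m_u,u}$ is nonempty and $\lambda_u(j)-\eps(m_u+\frac12,j)$ does not depend on $j\in[n]$.
\end{lemma}

\begin{proof}
Assume that $S_{i,u}$ is full.
By~\eqref{eq:isotropy}, we have on this fiber
\[
\sum_{j\ne i}\big(\eps(i,j)-\lambda_u(j)\big)\,x_j=\sum_{v\ne u}\big(c_{uv}-\lambda_v(i)\big)\,t_v.
\]
The right hand side is constant, so that
\begin{equation}
\label{eq:step}
\lambda_u(j)-\eps(i,j)\text{ does not depend on }j\ne i.
\end{equation}
If $S_{i,u}$ and~$S_{i',u}$ are both full with $i<i'$, then $\eps(i,j)-\eps(i',j)$ does not depend on $j\notin\{i,i'\}$.
This difference is~$2$ for $i<j<i'$ and $0$ for the other~$j$, so $i$ and~$i'$ are consecutive modulo~$n$.
Hence at most two of the fibers $S_{1,u},\dots,S_{n,u}$ are full.
By Lemma~\ref{lem:twoFibers} there are at least $2n$ full fibers, so each~$u$ has exactly two of them.
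Call them $S_{m_u,u}$ and~$S_{m_u+1,u}$, with indices modulo~$n$.
The statement follows from~\eqref{eq:step} applied to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Place each position~$i$ at the integer~$i$, and place the values~$\bar u$ at distinct points of the line, with $m_u<\bar u<m_u+1$.
By Lemma~\ref{lem:gap}, the function $\lambda_u-\eps(\bar u,\cdot)$ is constant.
Comparing~\eqref{eq:isotropy} with~\eqref{eq:chi}, we see that each crossing number $\chi_{uv}(\sigma)$ is independent of $\sigma\in S$.

Suppose that $m_u=m_v=m$ with $\bar u<\bar v$.
The chords ending at~$\bar u$ and~$\bar v$ do not cross for $\sigma\in S_{m,u}$, but they cross for $\sigma\in S_{m,v}$, a contradiction.
Hence $u\mapsto m_u$ is a permutation, and positions and values alternate.
They form a necklace~$\gamma$ whose positions are in their natural order.

For $\sigma\in S_{m_u,u}$, the chord ending at~$\bar u$ joins two neighbors in~$\gamma$ and crosses no other chord.
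So all crossing numbers vanish on~$S$, that is, $S\subseteq\NC(\gamma)$.
Equality holds since $|S|\ge C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix finitely many~$M_c$ generating~$J_n$.
By~\eqref{eq:criterion}, we have $\gr(S,t)=J_n$ if and only if $|S|=C_n$ and each of these~$M_c$ is, on~$S$, a linear combination of monomials of lower degree.
These conditions only depend on the ranks of finitely many matrices with entries in $\Z[t_1,\dots,t_n]$.
Define our hypersurface by the product of all $t_u-t_v$ for $u<v$ and of all nonzero minors of these matrices, for all $S\subseteq\Ss_n$.
Outside of it, the ranks are the same as over~$\K$.
Part~(i) thus follows from Theorem~\ref{thm:rigidity} and Proposition~\ref{prop:sufficient}.
Part~(ii) follows from Part~(i) and Proposition~\ref{prop:coordinates}.
\end{proof}

\section{Uniqueness of the quasisymmetric flag variety}
\label{sec:variety}

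We need three results of~\cite{BGNST2}.
The variety~$\QFl_n$ is a union of irreducible varieties of dimension $n-1$, its cohomology ring is~$R_n$ \cite[Theorem~A]{BGNST2}, and it is the common zero locus in~$\Fl_n$ of the Pl\"ucker functions~$\mathrm{Pl}_\sigma$ for $\sigma\notin\NC_n$ \cite[Theorem~B]{BGNST2}.

\begin{proof}[Proof of Corollary~\ref{coro:variety}]
Let $T$ be the diagonal torus and let $S\subseteq\Ss_n$ be the set of $T$-fixed points of~$X$.
As $X$ has no odd cohomology, it is equivariantly formal~\cite{GKM}.
Thus $H_T^\bullet(X)$ is a free $\C[t_1,\dots,t_n]$-module of rank~$|S|$, whose quotient by $t_1,\dots,t_n$ is $H^\bullet(X)$.
In particular $|S|=C_n$, and the equivariant Chern classes~$x_i$ generate $H_T^\bullet(X)$ as a $\C[t_1,\dots,t_n]$-algebra.

A form $f\in J_n$ of degree~$d$ can therefore be written in $H^\bullet_T(X)$ as $\sum_ut_uf_u(x,t)$, with $f_u$ homogeneous of degree $d-1$.
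The class~$x_i$ restricts to~$t_{\sigma(i)}$ at the fixed point~$\sigma$, so that $f\in\gr(S,t)$ for every~$t$ with distinct coordinates.
Comparing codimensions gives $\gr(S,t)=J_n$, and $S=\alpha\,\NC_n$ by Theorem~\ref{thm:main}.

The locus where $\mathrm{Pl}_\sigma\ne0$ is the translate of the big cell centered at~$\sigma$, and the closure of each of its $T$-orbits contains~$\sigma$.
Hence $\mathrm{Pl}_\sigma$ vanishes on $\alpha^{-1}X$ for all $\sigma\notin\NC_n$, and $\alpha^{-1}X\subseteq\QFl_n$.
These two projective varieties have the same Betti number in degree $2n-2$, hence the same number of irreducible components of dimension $n-1$.
They thus coincide.
\end{proof}

\section{Catalan congruences}
\label{sec:catalan}

\subsection{Depth triangles}
\label{subsec:depth}

We recall the description of catalan congruences from \cite[Section~4]{HPS}, indexing the entries by the intervals $[a,b]$ with $1\le a<b\le n$.
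A \defn{depth triangle} is an array of integers $\delta(a,b)$ with $\delta(a,a+1)=0$, in which $\delta(a,b)$ differs by~$\pm1$ from both $\delta(a+1,b)$ and $\delta(a,b-1)$ when $b-a\ge2$.
We say that $\sigma\in\Ss_n$ \defn{passes} $[a,b]$ if
\begin{equation}
\label{eq:test}
\big|\sigma([i])\cap[j]\big|<a,\qquad\text{where }i+j=a+b-1\text{ and }j-i=\delta(a,b).
\end{equation}
In the notation of~\cite{HPS}, this means that $\sigma$ lies above the join irreducible element with coordinates $(a-1,i-a,j-a,n-b)$.

\begin{theorem}[\cite{HPS}]
\label{thm:HPS}
Catalan congruences of order~$n$ are in bijection with depth triangles.
Two permutations are congruent for~$\delta$ if and only if they pass the same intervals.
The sets of passed intervals are exactly the $C_n$ sets of intervals closed under taking subintervals.
The maximum of each class is a permutation.
\end{theorem}

We denote by~$\Max(\delta)$ the set of these maxima, and call \defn{transversal} a set of permutations meeting each class once.
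Three observations follow directly from~\eqref{eq:test}.
\begin{itemize}
\item Replacing~$\delta$ by~$-\delta$ amounts to inverting the permutations. We call this the \defn{transpose} congruence. Inverting the permutations of~$\NC(\gamma)$ amounts to exchanging each position~$i$ with the value~$\bar i$ in~$\gamma$.
\item A permutation fails to pass $[m,m+1]$ if and only if it lies in $\Ss_m\times\Ss_{n-m}$. This subgroup is thus a union of $C_mC_{n-m}$ classes.
\item On the permutations fixing~$n$ (resp.~$1$), the congruence is the one given by the restriction of~$\delta$ to the subintervals of $[1,n-1]$ (resp.~$[2,n]$).
\end{itemize}

\begin{example}
The excedance congruence has the depth triangle~$\dexc$, where $\dexc(a,b)$ is $0$ if $b-a$ is odd and $-1$ otherwise.
We have $\Max(\dexc)=\NC(1,\bar1,\dots,n,\bar n)$ by Theorem~\ref{thm:BG}, and thus $\Max(-\dexc)=\NC(\bar1,1,\dots,\bar n,n)$.
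\end{example}

In a flat triangle, $\delta(a,b)$ is $0$ if $b-a$ is odd, and is an arbitrary sign otherwise.
There are $\lfloor(n-1)^2/4\rfloor$ such signs, which gives the count in Theorem~\ref{thm:catalan}\,(ii).
To describe the classes of a flat congruence, we use the classical \defn{Motzkin path} of a permutation~\cite{FZ}, whose height after $m$ steps is $h_m\eqdef|\set{p\le m}{\sigma(p)>m}|$.
Its $m$th step is level exactly when $m$ is of one of three \defn{kinds}: a fixed point, a \defn{double excedance} ($\sigma^{-1}(m)<m<\sigma(m)$), or a \defn{double drop} ($\sigma(m)<m<\sigma^{-1}(m)$).
At height~$0$, only fixed points occur.

\begin{lemma}
\label{lem:flat}
Let $\delta$ be flat.
Two permutations are congruent if and only if they have the same Motzkin path and, for each level step~$m$ at height $h\ge1$, they agree on whether $m$ is
\begin{itemize}
\item a double drop, when $\delta(m-h,m+h)=-1$,
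\item a double excedance, when $\delta(m-h,m+h)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
A permutation passes $[m-k+1,m+k]$ if and only if $h_m\ge k$, so these intervals record its Motzkin path.
Let $d_m\eqdef|\set{p>m}{\sigma(p)<m}|$ and $e_m\eqdef|\set{p<m}{\sigma(p)>m}|$.
The interval $[m-k,m+k]$ is passed if and only if $d_m\ge k$ when its depth is~$-1$, and if and only if $e_m\ge k$ when its depth is~$1$.
Finally, $d_m$ and~$e_m$ both equal $\min(h_{m-1},h_m)$, except that $d_m$ is smaller by one at a double drop, and $e_m$ is smaller by one at a double excedance.
\end{proof}

\subsection{Noncrossing transversals}

By Theorem~\ref{thm:main}\,(ii), we must decide when some set~$\NC(\gamma)$ is a transversal.

\begin{definition}
A necklace is \defn{nested} if $P_m\eqdef\{1,\bar1,\dots,m,\bar m\}$ is an arc of it for every~$m$.
\end{definition}

\begin{lemma}
\label{lem:nested}
If $\NC(\gamma)$ is a transversal of a catalan congruence, then $\gamma$ is nested.
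\end{lemma}

\begin{proof}
The set~$\NC(\gamma)$ has $C_mC_{n-m}$ elements in $\Ss_m\times\Ss_{n-m}$.
Each is the union of a noncrossing matching of~$P_m$ and a noncrossing matching of its complement, so all such unions must be noncrossing.
In particular, a chord joining two cyclically consecutive points of~$P_m$ never crosses a chord joining two cyclically consecutive points of the complement.
This forces $P_m$ to be an arc.
\end{proof}

In a nested necklace, one end of the arc~$P_{m-1}$ is a position and the other is a value.
For $2\le m\le n-1$, there are thus three ways to extend it to~$P_m$, and all sequences of choices are possible.
We say that $m$ has
\begin{itemize}
\item \defn{type~$\mathsf p$} if $\bar m$ and then~$m$ are appended at the position end,
\item \defn{type~$\mathsf v$} if $m$ and then~$\bar m$ are appended at the value end,
\item \defn{type~$\mathsf b$} if $\bar m$ is appended at the position end, and then~$m$ at the opposite end.
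\end{itemize}
For $m=n$, the three rules give the same necklace and we use any of them.

\begin{lemma}
\label{lem:Motzkin}
Let $\gamma$ be nested.
A permutation of~$\NC(\gamma)$ is determined by its Motzkin path and the kinds of its level steps.
All Motzkin paths occur, and the kind of each level step~$m$ at positive height can be chosen freely among two:
\begin{itemize}
\item fixed point or double excedance, if $m$ has type~$\mathsf p$,
\item fixed point or double drop, if $m$ has type~$\mathsf v$,
\item double excedance or double drop, if $m$ has type~$\mathsf b$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a noncrossing matching by appending the points one at a time.
Each new point either remains open, or is matched to the open point closest to its end of the arc.
This is a bijection between noncrossing matchings and sequences of choices leaving no point open at the end.

The arc~$P_{m-1}$ has $h=h_{m-1}$ open positions and $h$ open values.
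Its maximal runs of matched points have even length.
Hence the open points alternate, starting with a position at the position end and finishing with a value at the value end.

Assume that $h\ge1$.
Among the four choices for~$m$ and~$\bar m$, leaving both open gives an up step, and matching both gives a down step.
In type~$\mathsf p$, the two other choices are to match~$m$ with~$\bar m$, or to match~$\bar m$ with an earlier position and leave~$m$ open.
They give a fixed point and a double excedance.
Type~$\mathsf v$ is symmetric.
In type~$\mathsf b$, the two other choices match exactly one of~$\bar m$ and~$m$ with a point of~$P_{m-1}$.
They give a double excedance and a double drop.
If $h=0$, the only choices are an up step and a fixed point.
\end{proof}

\begin{proposition}
\label{prop:transversal}
If $\gamma$ is the nested necklace with all types~$\mathsf b$, then $\NC(\gamma)$ is a transversal of every flat congruence.
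Conversely, if some~$\NC(\gamma)$ is a transversal of a catalan congruence, then this congruence is flat.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flat}, a flat congruence always distinguishes a double excedance from a double drop.
If all types are~$\mathsf b$, the $C_n$ permutations of~$\NC(\gamma)$ thus lie in distinct classes by Lemma~\ref{lem:Motzkin}.

We prove the converse by induction on~$n$, all triangles being flat for $n\le3$.
By Lemma~\ref{lem:nested}, the necklace~$\gamma$ is nested, so $1$ is adjacent to~$\bar1$ and $n$ is adjacent to~$\bar n$.
Deleting either pair, we see by induction that the restrictions of~$\delta$ to $[1,n-1]$ and $[2,n]$ are flat.
If $\delta$ is not flat, then $n=2h$ is even, and up to transposition
\[
\delta(1,n)=-2\qquad\text{and}\qquad\delta(1,n-1)=\delta(2,n)=-1.
\]

Suppose that $h$ has type~$\mathsf p$.
Consider the Motzkin path made of $h-1$ up steps, a level step, $h-1$ down steps and a level step.
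Two permutations of~$\NC(\gamma)$ have this path, with a fixed point and a double excedance at~$h$ respectively.
They both fix~$n$, and they are congruent by Lemma~\ref{lem:flat}, a contradiction.
So $h$ has type~$\mathsf v$ or~$\mathsf b$.
The same holds for $h+1$, by considering permutations which fix~$1$.

By~\eqref{eq:test}, a permutation passes $[1,n]$ if and only if $\sigma(p)\ge h$ for all $p\le h+1$.
Such permutations pass all intervals, so they form a single class.
We exhibit two of them in~$\NC(\gamma)$, which is a contradiction.
For the first, take $h-1$ up steps, two level steps which are not double drops, and $h-1$ down steps.
For the second, take $h$ up steps and $h$ down steps, so that $\sigma(p)>h$ for $p\le h$.
Since $h$ has type~$\mathsf v$ or~$\mathsf b$, the value end of~$P_h$ is~$\bar h$.
Since $h+1$ has type~$\mathsf v$ or~$\mathsf b$, the position $h+1$ is appended next to~$\bar h$.
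Hence $\sigma(h+1)=h$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}\,(ii)]
Combine Theorem~\ref{thm:main}\,(ii) and Proposition~\ref{prop:transversal}.
\end{proof}

\subsection{Maxima of the classes}

From now on, $t\in\C^n$ is any point with distinct coordinates.
We can no longer differentiate, and we use interpolation instead.

\begin{lemma}
\label{lem:quadric}
Let $n\ge4$, and let $\gamma$ be a necklace where $i$ is adjacent to~$\bar u$ and $j$ is adjacent to~$\bar v$, with $i\ne j$.
Let $q$ be a polynomial of degree at most~$2$ which vanishes at all $\sigma\in\NC(\gamma)$ such that $\sigma(i)=u$ or $\sigma(j)=v$.
Then $q$ agrees on~$\Ss_n$ with a scalar multiple of $(x_i-t_u)(x_j-t_v)$.
\end{lemma}

\begin{proof}
The permutations of~$\NC(\gamma)$ with $\sigma(i)=u$ are the noncrossing matchings of the necklace obtained by deleting~$i$ and~$\bar u$.
By Proposition~\ref{prop:sufficient}, their ideal of top degree forms in the remaining variables agrees with $\langle p_1,p_2\rangle$ up to degree~$2$.
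Hence $q=(x_i-t_u)\,\ell$ on~$\Ss_n$ for some~$\ell$ of degree at most~$1$.
Likewise, $q$ vanishes at all $\sigma\in\Ss_n$ with $\sigma(j)=v$.

So $\ell$ vanishes on $\set{\sigma\in\Ss_n}{\sigma(j)=v,\ \sigma(i)\ne u}$.
As $n\ge4$, for any two positions other than~$j$, this set contains two permutations which differ by exchanging these positions.
All variables other than~$x_j$ thus have the same coefficient in~$\ell$, and $\ell$ is proportional to $x_j-t_v$ on~$\Ss_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}\,(i)]
For $\delta=\pm\dexc$, the set~$\Max(\delta)$ is a left translate of~$\NC_n$, and Proposition~\ref{prop:sufficient} applies.
We prove the converse by induction on~$n$.
For $n=3$, there is no other triangle.

Let $n\ge4$ and assume that $\gr(\Max(\delta),t)=J_n$.
Substituting $x_n=t_n$ shows that the ideal of top degree forms of the $C_{n-1}$ maxima fixing~$n$ contains~$J_{n-1}$, hence equals it.
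The same holds for the maxima fixing~$1$.
By induction, the restrictions of~$\delta$ to $[1,n-1]$ and $[2,n]$ are both of the form~$\pm\dexc$.
For $n\ge5$, the two signs agree since both restrictions contain the entry $\delta(2,4)$.
Suppose that $\delta\ne\pm\dexc$, and let $G$ be a polynomial with top degree form~$A$ which vanishes on~$\Max(\delta)$.

\medskip
\noindent\underline{The two signs agree.}
We treat the sign~$+$.
The other case is obtained by inverting all permutations below and exchanging positions and values in~$\gamma$.
The triangle~$\delta$ differs from~$\dexc$ only in its entry $\delta(1,n)$, which is $1$ if $n$ is odd and $-2$ if $n$ is even.

Let $\gamma\eqdef(1,\bar1,\dots,n,\bar n)$.
The polynomial $G-A_\gamma$ has degree at most~$2$, and vanishes at the permutations of~$\NC_n$ fixing~$1$ or~$n$.
By Lemma~\ref{lem:quadric}, it agrees on~$\Ss_n$ with a multiple of $(x_1-t_1)(x_n-t_n)$.
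It also vanishes at the product of the transpositions $(1,2)$ and $(n-1,n)$, which lies in~$\NC_n$ and is the only permutation in its class.
Hence $G=A_\gamma$ on~$\Ss_n$.

Let $i\eqdef(n-\delta(1,n))/2$, and let $\sigma$ be obtained from the longest permutation by exchanging the entries in positions~$i$ and $i+1$.
It does not pass $[1,n]$, whereas the longest permutation does.
As no other permutation lies above~$\sigma$, we have $\sigma\in\Max(\delta)$.
Now $\sigma$ agrees with the longest permutation except on a central block, where it has the pattern $231$ if $n$ is odd and $4312$ if $n$ is even.
In both cases, three chords of~$\sigma$ cross pairwise, their six ends are consecutive in~$\gamma$, and there is no other crossing.
If $\bar u,\bar v,\bar w$ are their values, then~\eqref{eq:chi} gives $\chi_{uv}=\chi_{vw}=\chi_{wu}=\pm2$.
By~\eqref{eq:Agamma},
\[
G(\sigma)=A_\gamma(\sigma)=\pm2\,(t_u-t_v)(t_v-t_w)(t_w-t_u)\ne0,
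\]
a contradiction.

\medskip
\noindent\underline{The two signs differ.}
Then $n=4$ and $\delta(1,4)=0$, so that $\delta$ is flat.
If $\delta(1,3)=1$ and $\delta(2,4)=-1$, Lemma~\ref{lem:flat} shows that $\Max(\delta)$ consists of~$4321$ and
\begin{gather*}
1234,\ 2134,\ 1324,\ 1243,\ 2143,\ 2314,\ 3214,\\
1423,\ 1432,\ 2413,\ 2431,\ 4213,\ 4231.
\end{gather*}
These thirteen permutations form $\NC(\gamma)\smallsetminus\{3412\}$ for $\gamma\eqdef(1,\bar2,2,\bar4,4,\bar3,3,\bar1)$, and we set $u\eqdef3$.
For the opposite triangle, $\Max(\delta)$ consists of~$4321$ and of their inverses, which form $\NC(\gamma)\smallsetminus\{3412\}$ for $\gamma\eqdef(1,\bar1,2,\bar2,4,\bar4,3,\bar3)$, and we set $u\eqdef4$.

In both cases, $\bar u$ is adjacent to the positions~$3$ and~$4$, and the top degree form of~$A_\gamma$ is $A+2x_3x_4(x_3-x_4)$.
The polynomial $G-A_\gamma+2(x_3-t_u)(x_4-t_u)(x_3-x_4)$ thus has degree at most~$2$, and vanishes at all $\sigma\in\NC(\gamma)$ with $\sigma(3)=u$ or $\sigma(4)=u$.
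By Lemma~\ref{lem:quadric}, there is $\kappa\in\C$ such that
\[
G=A_\gamma-2(x_3-t_u)(x_4-t_u)(x_3-x_4-\kappa)\qquad\text{on }\Ss_4.
\]
In the first case, evaluating at $1324$ and $2314$ gives $t_2-t_4=\kappa=t_1-t_4$.
In the second case, evaluating at $1432$ and $4231$ gives $t_3-t_2=\kappa=t_3-t_1$.
Both contradict $t_1\ne t_2$.
\end{proof}

\end{document}
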